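\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\Arr}{\mathcal{A}}
\newcommand{\Hom}{\mathcal{H}}
\newcommand{\Clo}{\mathcal{K}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\title{Polygons, Ridges, and the Decision Regions\\ of Shallow ReLU Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
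The decision region of a neural network is the set on which its output is positive. For a ReLU network with one hidden layer, this set is polyhedral, but the universal-approximation theorem does not tell which polyhedral sets occur. We settle this question for polygonal regions of the plane, both for bounded regions and for arbitrary regions on a compact input domain. The criterion is local: it asks that a linear system in two unknowns be solvable at each corner. It holds whenever at most four edges meet at any point, so that every polygon, with or without holes, is classified exactly by one hidden layer. The proof rests on a characterization of the traces of shallow networks on an arrangement of lines. The same tool shows that shallow networks with exact zero boundary values are dense in the Sobolev space $W^{1,r}_0$ of any polygon. Finally, we exhibit simple polygons with $m$ edges that require $2^{\Omega(m^{1/3})}$ neurons in one hidden layer, whatever the weights, whereas $3m+8$ neurons suffice in two.
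\end{abstract}

\tableofcontents

\section{Introduction}

A shallow ReLU network is a finite sum of ridges
\begin{equation}\label{eq:net}
f(x)=b+\sum_{k=1}^{N}a_k\,(w_k\cdot x-t_k)_+,\qquad x\in\R^d,
\end{equation}
where $t_+=\max(t,0)$ and $N$ is the number of neurons. Used as a classifier, it accepts the points of its \emph{decision region} $\{f>0\}$. Since such sums are dense among continuous functions on compact sets \citep{Leshno1993}, they separate any two disjoint compact sets. This argument needs a gap between the two classes. It gives no information when the classes share a boundary, as do those of a decision tree or of a nearest-neighbor rule.

The problem of \emph{exact classification} is to determine which sets are decision regions of networks with one hidden layer. It was first studied for threshold units \citep{GibsonCowan1990}. \citet{Gibson1996} solved it on compact planar domains in the absence of multiple intersection points. \citet{Brightwell1996} treated such points locally and found that the local conditions are not sufficient.

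For ReLU units, it is the exact representation of \emph{functions} that is well understood. One hidden layer cannot compute $\max(0,x_1,x_2)$ \citep{Mukherjee2017}, and infinite width at finite cost does not enlarge the class of representable piecewise-affine functions \citep{Ongie2020,McCarty2023}. Two hidden layers compute every continuous piecewise-affine function; see \citet{Arora2018} and \citet{Zanotti2025} for the plane and \citet{Brunck2026} for all dimensions. The classification problem is therefore of interest only for one hidden layer. There, the positive results that we know of concern convex sets \citep{Lee2024,Kumar2026}. To our knowledge, it was not known whether every simple polygon is a decision region.

The difficulty is that a neuron bends the output along an entire line. If the output is to vanish on an edge of the polygon, then every such line that crosses the edge must be cancelled there by another line, which in turn crosses other edges. It is not clear that this process can be closed with finitely many neurons. We show that it can, and that the number of neurons must sometimes be very large. Our contributions are as follows.

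\begin{itemize}
\item A characterization of the restrictions of shallow networks to a bounded part of a line arrangement (Theorem~\ref{thm:trace}).
\item A necessary and sufficient condition for a planar polygonal region to be a decision region (Theorem~\ref{thm:main}). All polygons satisfy it (Corollary~\ref{cor:four}).
\item A universal-approximation theorem with exact Dirichlet conditions and one hidden layer (Corollary~\ref{cor:dirichlet}).
\item A superpolynomial separation between one and two hidden layers for exact classification with two inputs (Theorem~\ref{thm:lower}).
\end{itemize}

Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:vanish}, we approximate functions by networks that vanish exactly on prescribed lines. In Section~\ref{sec:trace}, we prescribe the values on these lines. The two results are combined in Section~\ref{sec:regions} to characterize decision regions. Section~\ref{sec:width} contains the lower bound and a discussion of higher dimensions and of unbounded domains, which we do not settle.

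\section{Mathematical Preliminaries}\label{sec:prelim}

\subsection{Notations}

A function $h$ is \emph{homogeneous} if $h(cz)=c\,h(z)$ for all $c>0$. Piecewise-affine functions are continuous and have finitely many pieces. We write $\Lip(h)$ for the Lipschitz constant of $h$, and logarithms are to base $2$. Translations and differences are denoted by $\tau_v\Psi(w)=\Psi(w+v)$ and $\Delta_v=\tau_v-\mathrm{Id}$.

An \emph{arrangement} $\Arr$ is a finite set of distinct hyperplanes $L_1,\dots,L_m$ of $\R^d$. With $\ell_j$ a signed distance to $L_j$, we set
\[
Z=\bigcup_j L_j,\qquad q=\prod_j\ell_j,\qquad \delta=\min_j|\ell_j|=\dist(\cdot,Z).
\]
A function $G$ on $\R^d$ that vanishes on $Z$ satisfies $|G|\le\Lip(G)\,\delta$. In the plane, a \emph{vertex} is a point on at least two lines of $\Arr$, an \emph{edge} is a component of the set $Z$ deprived of the vertices, and a \emph{cell} is a component of $\R^2\setminus Z$. Lines can always be added, so we assume that there is at least one vertex.

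\subsection{Networks and Their Creases}

The functions \eqref{eq:net}, with $N$ arbitrary, form a vector space $\Net$ that contains the affine functions. We simply call them \emph{networks}. The subspace of those that vanish on $Z$ is denoted by $\Net_0$.

Since $t_+=(t+|t|)/2$, a network is the sum of an affine function and of terms $c_\lambda\dist(\cdot,\lambda)$, where $c_\lambda\ne0$ and $\lambda$ runs over at most $N$ distinct hyperplanes. These hyperplanes are its \emph{creases}. Near any point $p$, we thus have
\begin{equation}\label{eq:germ}
f(p+z)=f(p)+g\cdot z+\varphi(z),
\end{equation}
where $g\in\R^d$ and where $\varphi$ is even, homogeneous, and collects the creases through $p$.

\begin{lemma}\label{lem:partner}
Suppose that a planar network vanishes on an open segment $\sigma$. If a crease crosses $\sigma$ transversally at $z$, then so does a second crease.
\end{lemma}
\begin{proof}
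Otherwise, the slope of the network along $\sigma$ would jump at $z$.
\end{proof}

Cancellations are produced by the switching construction of tomography \citep{Gardner2006}. For an affine function $w$, a set $J\subseteq\{1,\dots,m\}$, and $t\in\R^J$, we define the \emph{alternating sum}
\begin{equation}\label{eq:alt}
A_J(w,t)=\sum_{S\subseteq J}(-1)^{|S|}\Big(w+\sum_{j\in S}t_j\ell_j\Big)_+ .
\end{equation}
This network vanishes on $L_j$ for every $j\in J$, because the terms $S$ and $S\cup\{j\}$ cancel there.

\subsection{Polygonal Regions}

A \emph{polygonal region} $P\subseteq\R^2$ is the interior of a union of closed cells of some arrangement $\Arr$. It may be unbounded or disconnected, have holes, and touch itself at vertices. Its sign function $s$ equals $1$ on $P$, $0$ on $\partial P$, and $-1$ elsewhere. This function is constant on each cell and on each edge, and it changes sign across each edge contained in $\partial P$. For $p\in\partial P$ and $u\in\R^2$, we let
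\[
s_p(u)=\lim_{\varepsilon\downarrow0}s(p+\varepsilon u)
\]
describe the corner of $P$ at $p$.

\section{Networks That Vanish on an Arrangement}\label{sec:vanish}

A small uniform error can destroy a decision boundary. The appropriate requirement is that the error be a small multiple of $\delta$. We obtain it by lifting the problem to a space in which the $L_j$ become coordinate hyperplanes.

\subsection{Back-Projection and Boolean Sums}

For $n\ge2$, let $\Hom_n$ be the space of even homogeneous functions on $\R^n$ that are $C^\infty$ away from the origin. Every $\psi\in\Hom_n$ is a cosine transform, that is, a back-projection of ridges
\begin{equation}\label{eq:cosine}
\psi(y)=\int_{\mathbb S^{n-1}}|\xi\cdot y|\,\rho(\xi)\,\mathrm d\xi
\end{equation}
with a continuous density $\rho$ \citep[Section 3.5]{Schneider2014}. This classical fact is also the basis of the approximation theory of \citet{Bach2017}.

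Let $y:\R^d\to\R^n$ be an affine map whose first $m$ coordinates are $\ell_1,\dots,\ell_m$. For $S\subseteq\{1,\dots,m\}$, let $y^S$ be obtained from $y$ by replacing the coordinates in $S$ with zero. Following the Boolean sums of \citet{Gordon1971}, we set
\[
B\psi(x)=\sum_{S\subseteq\{1,\dots,m\}}(-1)^{|S|}\,\psi\big(y^S(x)\big).
\]

\begin{lemma}\label{lem:boolean}
For every $\psi\in\Hom_n$ and $\varepsilon>0$, there is $f\in\Net_0$ with $\Lip(B\psi-f)\le\varepsilon$ and $|B\psi-f|\le\varepsilon\delta$ on $\R^d$.
\end{lemma}
\begin{proof}
Partition the sphere into finitely many Borel sets $E_i$ of diameter at most $\eta$, pick $\xi_i\in E_i$, and let $\psi_\eta(y)=\sum_i|\xi_i\cdot y|\int_{E_i}\rho$. For almost every $y$,
\[
\nabla(\psi-\psi_\eta)(y)=\sum_i\int_{E_i}\big(\xi\sign(\xi\cdot y)-\xi_i\sign(\xi_i\cdot y)\big)\rho(\xi)\,\mathrm d\xi .
\]
The bracket has norm at most $\eta$ outside the band $|\xi\cdot y|\le\eta|y|$, whose measure is $O(\eta)$. Hence $\Lip(\psi-\psi_\eta)=O(\eta)$, and so $\Lip(B\psi-B\psi_\eta)=O(\eta)$. The function $B\psi_\eta$ is a network. Both it and $B\psi$ vanish on each $L_j$, where the terms $S$ and $S\cup\{j\}$ cancel.
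\end{proof}

\subsection{Approximation in the Plane}

We now fix a closed disc $D\subset\R^2$. Let $\Clo$ be the space of functions $G$ on $D$ such that, for every $\varepsilon>0$, some $f\in\Net_0$ satisfies $|G-f|\le\varepsilon\delta$ on $D$.

\begin{proposition}\label{prop:closure}
The following properties hold.
\begin{enumerate}
\item If $H$ is continuous on $D$, then $qH\in\Clo$. If $H\in C^\infty(\R^2)$, then $qH$ is moreover a limit of elements of $\Net_0$ in the Lipschitz norm on $D$.
\item Let $p$ be a vertex. Let $\varphi$ be continuous, even, and homogeneous. Suppose that $\varphi(\cdot-p)$ vanishes on the lines of $\Arr$ through $p$ and is $C^1$ near each of their points other than $p$. Let $\chi\in C_c^\infty(\R^2)$ equal $1$ near $p$, with support disjoint from the other lines. Then $\chi\,\varphi(\cdot-p)\in\Clo$.
\end{enumerate}
\end{proposition}
\begin{proof}
Item 1. Let $H$ be smooth and take $y(x)=(\ell_1(x),\dots,\ell_m(x),x,1)$. Multiply $(y_1,\dots,y_m,x)\mapsto y_1\cdots y_mH(x)$ by a smooth cutoff that equals $1$ on the image of $D$, and call the result $F\in C_c^\infty(\R^{m+2})$. The function $\psi(y',t)=|t|F(y'/t)$, extended by zero to $t=0$, belongs to $\Hom_{m+3}$. All terms of $B\psi$ with $S\neq\emptyset$ vanish, so that $B\psi=qH$ on $D$, and Lemma~\ref{lem:boolean} applies. The continuous case follows by uniform approximation of $H$, since $|q|\le C\delta$ on $D$.

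Item 2. Let $J$ index the lines through $p$, let $k=|J|$, and put $q_p(z)=\prod_{j\in J}\ell_j(p+z)$. The quotient $\theta=\varphi/q_p$ extends continuously to $\R^2\setminus\{0\}$. It is positively homogeneous of degree $1-k$ and has the parity of $k$. Choose a smooth $\tilde\theta$ with the same degree and parity such that $|\theta-\tilde\theta|\le\varepsilon$ on the unit circle. As $|\ell_j(p+z)|\le|z|$ for $j\in J$, we get
\[
|q_p(\theta-\tilde\theta)|(z)\le\varepsilon\min_{j\in J}|\ell_j(p+z)|\le C\varepsilon\,\delta(p+z)
\]
on the support of $\chi$. We may therefore assume that $\theta$ is smooth.

Take $y(x)=(\ell_1(x),\dots,\ell_m(x),x-p)$, with coordinates $(y',z)\in\R^m\times\R^2$. Let $\kappa$ be smooth, equal to $1$ on $[0,m]$ and to $0$ on $[2m,\infty)$. Then
\[
\psi(y',z)=\kappa\big(|y'|^2/|z|^2\big)\,\theta(z)\prod_{j\in J}y_j,
\]
extended by zero to $z=0$, belongs to $\Hom_{m+2}$. In $B\psi$, the terms with $S\cap J\ne\emptyset$ vanish. The term in which $S$ is the complement of $J$ equals $(-1)^{m-k}\varphi(\cdot-p)$, because $|y'|^2\le m|z|^2$ there. Every other term retains a coordinate $\ell_j$ with $\ell_j(p)\neq0$. It thus vanishes near $p$ and is smooth on $\R^2$.

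It follows that $\chi\varphi(\cdot-p)-(-1)^{m-k}B\psi$ is smooth on $\R^2$ and vanishes on $Z$. Dividing successively by $\ell_1,\dots,\ell_m$, we write it as $qH$ with $H$ smooth. Item 1 and Lemma~\ref{lem:boolean} complete the proof.
\end{proof}

\section{Exact Interpolation on Lines}\label{sec:trace}

The networks of Section~\ref{sec:vanish} vanish on whole lines, while the boundary of a polygon occupies only parts of them. We must therefore prescribe the values on $Z$, and do so exactly. This is an algebraic question, since no limit can be taken.

\subsection{Alternating Sums on a Single Line}

In this subsection, $\ell_1,\dots,\ell_r$ are nonzero affine functions of one variable. They may be constant and may have common zeros. The alternating sums are defined by \eqref{eq:alt} with $J=\{1,\dots,r\}$.

\begin{proposition}\label{prop:line}
Let $I=[a_0,b_0]$ contain the zeros of $\ell_1,\dots,\ell_r$. Every piecewise-affine function on $I$ that vanishes near these zeros and near the endpoints is a finite linear combination of alternating sums restricted to $I$.
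\end{proposition}
\begin{proof}
It is enough to treat a function $T$ with compact support in a component $(a,b)$ of the set obtained from $(a_0,b_0)$ by deleting the zeros. Let $\Lambda$ be a linear functional on the piecewise-affine functions on $I$ that annihilates all alternating sums. We have to show that $\Lambda(T)=0$. No continuity of $\Lambda$ is assumed.

Let $V$ be the plane of affine functions, and put $\Psi(w)=\Lambda(w_+)$ for $w\in V$. Then $\Psi$ is homogeneous, it satisfies $\Psi(w)-\Lambda(w)=\Psi(-w)$, and it vanishes on the open convex cone $C_0=\{w:w<0\text{ on }I\}$. Moreover,
\[
\Delta_{t_1\ell_1}\cdots\Delta_{t_r\ell_r}\Psi=0\quad\text{on }V,\qquad t\in\R^r.
\]
In the terminology of Appendix~\ref{app:diff}, $\Psi$ satisfies $(\mathrm D_J)$ on $V$.

Let $J^+$ consist of the indices $j$ for which $\ell_j$ has a zero in $[b,b_0]$, and let $J^-$ be its complement. Consider the open convex cones
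\[
C^-=\{w:w<0\text{ on }[a_0,a]\},\qquad C^+=\{w:w<0\text{ on }[b,b_0]\},\qquad U=\{w:w(a)<0<w(b)\}.
\]
They satisfy $C_0\subseteq C^\pm$, $U\subseteq C^-$, and $-U\subseteq C^+$.

For $w\in C^-$ and $j\in J^-$, the line $w+\R\ell_j$ meets $C_0$. This is clear if $\ell_j$ is constant. Otherwise, $\ell_j$ has a zero $z\in[a_0,a]$, and the line contains the constant function $w(z)<0$. Lemma~\ref{lem:drop} then removes the indices of $J^-$ one at a time, and $\Psi$ satisfies $(\mathrm D_{J^+})$ on $C^-$. In the same way, $\Psi$ satisfies $(\mathrm D_{J^-})$ on $C^+$.

Consequently, $\Psi$ satisfies $(\mathrm D_{J^+})$ on $U$ and $\Psi-\Lambda$ satisfies $(\mathrm D_{J^-})$ on $U$. For $i\in J^-$ and $j\in J^+$, the functions $\ell_i$ and $\ell_j$ are linearly independent. By Lemma~\ref{lem:additive}, $\Psi$ is additive on $U$.

Finally, write $T=\sum_kc_k(w_k)_+$ with $w_k(x)=x-y_k$ and $y_k\in(a,b)$. All $w_k$ lie in $U$. Since $T$ vanishes near $b$, we have $\sum_kc_kw_k=0$. Separating the positive from the negative coefficients and using additivity and homogeneity, we obtain $\Lambda(T)=\sum_kc_k\Psi(w_k)=0$.
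\end{proof}

\subsection{Traces of Networks}

Let $T:Z\to\R$ be piecewise affine on each line of a planar arrangement. We call $T$ \emph{compatible} at a vertex $p$ if there is $g_p\in\R^2$ such that
\begin{equation}\label{eq:compatible}
T(p+z)-T(p-z)=2\,g_p\cdot z
\end{equation}
for all small $z$ with $p+z\in Z$. This is automatic if only two lines pass through $p$.

\begin{theorem}[Traces on an arrangement]\label{thm:trace}
Let $D$ be a closed disc whose interior contains all vertices. There is a network that equals $T$ on $Z\cap D$ if and only if $T$ is compatible at every vertex. In that case, the network can be chosen so that no line of $\Arr$ is a crease.
\end{theorem}
\begin{proof}
Necessity follows from \eqref{eq:germ}. We prove sufficiency in three steps.

\emph{Vertices.} Let $u_1,\dots,u_k$ be the directions of the lines through a vertex $p$. The functions $\xi\mapsto|\xi\cdot u_i|$ are continuous and linearly independent, since their singular sets are distinct. Hence, the vectors $(|\xi\cdot u_i|)_{i\le k}$ span $\R^k$ when $\xi$ runs over any dense set. We can thus match the even part of $T(p+\cdot)-T(p)$ near $0$ by a combination of functions $|\xi\cdot(x-p)|$ whose creases contain no other vertex. After subtracting these networks for all $p$, we see from \eqref{eq:compatible} that $T$ agrees near each vertex with an affine function on $\R^2$.

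Choose independent vectors $\xi_1,\xi_2$ such that each map $p\mapsto\xi_i\cdot p$ is injective on the vertices. With suitable piecewise-affine profiles $r_1,r_2$, the network $r_1(\xi_1\cdot x)+r_2(\xi_2\cdot x)$ agrees with the given affine function near every vertex. After subtracting it, we may assume that $T$ vanishes near all vertices.

\emph{Edges.} Fix a line $L_i$ and a segment $I\subset L_i$ that contains $L_i\cap D$ in its relative interior. Modify $T|_I$ outside $D$ so that it vanishes near the endpoints. Apply Proposition~\ref{prop:line} to the restrictions to $L_i$ of the $\ell_j$, $j\neq i$. Then extend to the plane each affine function $w$ that occurs. The resulting combination of alternating sums equals $T$ on $L_i\cap D$ and vanishes on all other lines. The sum over $i$ interpolates $T$.

\emph{Creases.} Fix $i$ and consider $A_J(\ell_i,t)\in\Net_0$ with $J=\{1,\dots,m\}$ and $t_i=1$. Its terms $S=\emptyset$ and $S=\{i\}$ add up to $-(\ell_i)_+$. Any other term is the positive part of $c\,\ell_i+\sum_{j\in S\setminus\{i\}}t_j\ell_j$, where $c\in\{1,2\}$ and the sum is nonempty. Since the lines are distinct, this function is a multiple of some $\ell_n$ only when $(t_j)_{j\ne i}$ lies in a finite union of proper affine subspaces. For any other choice, $L_i$ is the only crease of $A_J(\ell_i,t)$ in $\Arr$. Subtracting multiples of these networks removes all creases that belong to $\Arr$.
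\end{proof}

\begin{corollary}[Exact Dirichlet conditions]\label{cor:dirichlet}
Let $P$ be a bounded polygonal region and let $1\le r<\infty$. The networks that vanish on $\partial P$ are dense in $W_0^{1,r}(P)$.
\end{corollary}
\begin{proof}
Let $D$ contain $\overline P$ and the vertices in its interior. A function in $C_c^\infty(P)$ can be made affine near each vertex by a small $C^1$ perturbation, and then be interpolated on a fine regular triangulation. It thus suffices to approximate a piecewise-affine $u$ that has compact support in $P$ and is affine near each vertex.

Theorem~\ref{thm:trace} gives a network $f_0$ equal to $u$ on $Z\cap D$. The Lipschitz function $u-f_0$ vanishes on $Z\cap D$. By truncation and mollification, it is a limit in $W^{1,r}(P)$ of smooth functions that vanish near $Z$. These have the form $qH$ with $H$ smooth, so Proposition~\ref{prop:closure} provides $f_n\in\Net_0$ with $f_0+f_n\to u$ in $W^{1,r}(P)$. Each $f_0+f_n$ vanishes on $\partial P$.
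\end{proof}

\section{Decision Regions in the Plane}\label{sec:regions}

\subsection{Admissible Corners}

According to \eqref{eq:germ}, the odd part of a network about any point is locally linear. This restricts the corners that a decision region can have.

\begin{definition}\label{def:adm}
A point $p\in\partial P$ is \emph{admissible} if there is $g\in\R^2$ such that, for all unit vectors $u$,
\begin{align}
g\cdot u&>0\quad\text{whenever } s_p(u)=1\text{ and }s_p(-u)\ne1,\label{eq:A1}\\
g\cdot u&=0\quad\text{whenever } s_p(u)=s_p(-u)=0.\label{eq:A2}
\end{align}
\end{definition}

Points in the interior of an edge are admissible, so only the finitely many vertices have to be examined. A vertex surrounded by six sectors of angle $\pi/3$ with alternating signs is not admissible.

\begin{lemma}\label{lem:model}
If $p$ is admissible, then there are $g\in\R^2$, $\varphi\in\Hom_2$, and $c>0$ such that $h(z)=g\cdot z+\varphi(z)$ satisfies $\sign h=s_p$ and $|h(z)|\ge c\dist(z,\{s_p=0\})$.
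\end{lemma}
\begin{proof}
We first show that $g$ can be chosen to satisfy \eqref{eq:A2} and
\begin{equation}\label{eq:A3}
g\cdot u>0\quad\text{whenever }s_p(u)>s_p(-u).
\end{equation}
Let $E$ be the set of unit vectors in \eqref{eq:A1}. The only case not covered by \eqref{eq:A1} is $s_p(u)=0$, $s_p(-u)=-1$. Such a $u$ lies in $\overline E$, so that $g\ne0$ and $g\cdot u\ge0$. If $s_p(v)=s_p(-v)=0$ for some unit vector $v$, then $g\cdot v=0$ and $u\neq\pm v$, whence $g\cdot u>0$. If there is no such $v$, then $\overline E$ contains no antipodal pair, because $s_p(u)\ge0\ge s_p(-u)$ on $\overline E$. As $\overline E$ lies in the closed half-circle $g\cdot u\ge0$, a small rotation makes $g$ positive on $\overline E$, and \eqref{eq:A2} is void.

Parameterize the circle by the angle $\theta$, and write $s_p(\theta)$ and $\gamma(\theta)=g\cdot(\cos\theta,\sin\theta)$. We seek a smooth $\pi$-periodic $\varphi$ such that
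\[
\sign(\varphi+\gamma)(\theta)=s_p(\theta),\qquad \sign(\varphi-\gamma)(\theta)=s_p(\theta+\pi),
\]
and such that all zeros of $\varphi\pm\gamma$ are simple. These conditions are preserved by a partition of unity on $\R/\pi\Z$. It therefore suffices to meet them near a given $\theta_0$. Up to exchanging $\theta_0$ and $\theta_0+\pi$, there are four cases.
\begin{enumerate}
\item $s_p(\theta_0)=s_p(\theta_0+\pi)\ne0$. Take $\varphi=(|g|+1)s_p(\theta_0)$.
\item $s_p(\theta_0)=-s_p(\theta_0+\pi)\neq0$. Take $\varphi=0$ and use \eqref{eq:A3}.
\item $s_p(\theta_0)=0\ne s_p(\theta_0+\pi)$. Locally, $s_p(\theta)=\epsilon\sign(\theta-\theta_0)$ with $\epsilon=\pm1$. Take $\varphi=-\gamma+\epsilon(\theta-\theta_0)$. Then $(\varphi-\gamma)(\theta_0)=-2\gamma(\theta_0)$ has the required sign by \eqref{eq:A3}.
\item $s_p(\theta_0)=s_p(\theta_0+\pi)=0$. Then $\gamma(\theta_0)=0$. Locally, $s_p(\theta)=\epsilon\sign(\theta-\theta_0)$ and $s_p(\theta+\pi)=\epsilon'\sign(\theta-\theta_0)$. If $\epsilon'=\epsilon$, take $\varphi=\epsilon(|g|+1)(\theta-\theta_0)$. If $\epsilon'=-\epsilon$, then \eqref{eq:A3} gives $g\neq0$ and $\sign\gamma=s_p$ near $\theta_0$, and we take $\varphi=0$.
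\end{enumerate}
Extend $\varphi$ homogeneously. The lower bound on $|h|$ holds because the zeros on the circle are simple.
\end{proof}

\subsection{The Characterization}

\begin{theorem}[Exact classification in the plane]\label{thm:main}
Let $P$ be a polygonal region with sign function $s$, and let $K\subset\R^2$ be compact. The following statements are equivalent.
\begin{enumerate}
\item The decision region of some network agrees with $P$ in a neighborhood of $K$.
\item Some network satisfies $\sign f=s$ in a neighborhood of $K$.
\item Every point of $K\cap\partial P$ is admissible.
\end{enumerate}
If $P$ is bounded, then they are also equivalent for $K=\R^2$.
\end{theorem}
\begin{proof}
Item 2 clearly implies Item 1. Under Item 1, the network vanishes on $\partial P$ near any $p\in K\cap\partial P$. By \eqref{eq:germ}, $f(p+\varepsilon u)-f(p-\varepsilon u)=2\varepsilon\,g\cdot u$ for small $\varepsilon$, which gives \eqref{eq:A1} and \eqref{eq:A2}. It remains to derive Item 2 from Item 3. Let $D$ be a closed disc whose interior contains $K$ and all vertices.

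\emph{Values on the lines.} For a vertex $p\in K\cap\partial P$, let $h_p$ be given by Lemma~\ref{lem:model}. For any other vertex, let $h_p$ be the constant $s(p)$. Define a piecewise-affine function $T$ on $Z$ as follows. Near each vertex $p$, it equals $h_p(\cdot-p)$. On the edges contained in $\partial P$, it is zero. On the other edges, it is completed so that $\sign T=s$, except in small neighborhoods of the vertices of $\partial P\setminus K$. We take these neighborhoods at a positive distance from $K$. The odd part of each $h_p$ is linear, so $T$ is compatible. Theorem~\ref{thm:trace} provides a network $f_0$ that equals $T$ on $Z\cap D$ and has no crease in $\Arr$.

\emph{Correction at the vertices.} By \eqref{eq:germ}, the function $h_p(z)-f_0(p+z)$ agrees for small $z$ with a homogeneous Lipschitz function $\varphi_p$ whose odd part is linear. Since $\varphi_p$ vanishes on at least two lines through the origin, it is even. Since $f_0$ has no crease in $\Arr$, $\varphi_p(\cdot-p)$ is smooth near the lines of $\Arr$ through $p$, except at $p$. With cutoffs $\chi_p$ as in Proposition~\ref{prop:closure}, we get
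\[
G=\sum_p\chi_p\,\varphi_p(\cdot-p)\in\Clo .
\]
The function $F=f_0+G$ is Lipschitz. It equals $T$ on $Z\cap D$ and $h_p(\cdot-p)$ near each vertex $p$.

\emph{Correction in the cells.} Let $Y$ be the closed set obtained from $Z$ by deleting the edges contained in $\partial P$, and let $\rho=\dist(\cdot,Y)$. Across each deleted edge, both $s$ and $q$ change sign. Hence $\rho\,s\sign q$ extends continuously from $\R^2\setminus Z$ to the plane, and Proposition~\ref{prop:closure} gives $\rho\,s\,|q|\in\Clo$.

We claim that each $x_0\in K$ has a neighborhood on which, for some $c>0$ and all large $M$,
\begin{equation}\label{eq:dominate}
sF+M\rho\,|q|\ge c\,\delta\quad\text{off }Z .
\end{equation}
If $x_0$ is a vertex in $\partial P$, this follows from Lemma~\ref{lem:model}. If $x_0\in Z\setminus\partial P$, then $sF$ is continuous and positive at $x_0$. If $x_0$ lies on an edge contained in $\partial P$, then $|F|\le C\delta$ and $\rho|q|\ge c'\delta$ near $x_0$. If $x_0\notin Z$, then $\rho|q|$ is positive at $x_0$. By compactness, \eqref{eq:dominate} holds with fixed $c$ and $M$ on a neighborhood $W\subset D$ of $K$. We shrink $W$ so that $\sign T=s$ on $Z\cap W$.

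Choose $f_1\in\Net_0$ with $\big|f_1-G-M\rho\,s|q|\big|\le c\delta/2$ on $D$, and let $f=f_0+f_1$. Then $sf\ge c\delta/2>0$ on $W\setminus Z$, and $f=T$ on $W\cap Z$. This proves Item 2.

\emph{Bounded regions.} Suppose that $\overline P\subset(-R,R)^2$ and that $\sign f=s$ on $[-R,R]^2$. Then $f<0$ on the boundary of this square. For $M>\Lip(f)$, the network $f-M\sum_{i=1}^2\big((x_i-R)_++(-x_i-R)_+\big)$ equals $f$ on the square and is negative outside it.
\end{proof}

\begin{corollary}\label{cor:four}
A point from which at most four rays of $\partial P$ issue is admissible. In particular, every bounded polygon, with or without holes, is the decision region of a shallow ReLU network. So is, on any compact domain, the interior of the set accepted by a planar decision tree with axis-parallel splits.
\end{corollary}
\begin{proof}
If there are two rays, let $g$ be the bisector of the sector of $P$. If there are four, then at most one of the four sectors has an angle of at least $\pi$. Admissibility is invariant under $s\mapsto-s$, by Theorem~\ref{thm:main} with $K=\{p\}$. We may thus assume that $\{s_p=1\}$ meets the circle in two open arcs $A$ and $-A'$, each shorter than $\pi$. We need $g$ to be positive on $A\setminus A'$, negative on $A'\setminus A$, and zero at the common endpoints of $A$ and $A'$.

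If $A=A'$, take $g=0$. If the arcs are disjoint, separate them by a line through the origin. If one strictly contains the other, choose $g$ of the required sign on the larger arc, vanishing at the common endpoint if there is one. In the remaining case, let $g$ vanish at a point of $A\cap A'$.
\end{proof}

\subsection{Connection with Prior Works}

For threshold units, \citet{Brightwell1996} showed that a planar region can be realizable near each of its multiple points and yet not be realizable globally, because of a configuration that they call a critical cycle. Theorem~\ref{thm:main} shows that ReLU units have no such obstruction on compact domains. Its proof also differs in nature from those for threshold units. A threshold network can jump across the boundary, so that small uniform errors are harmless. A ReLU network has to vanish there, which is why Theorem~\ref{thm:trace} is needed.

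\citet[Proposition 3.1]{Lee2024} classify a convex polytope with a shallow network that is constant on it, and use a second hidden layer for nonconvex sets. \citet{Kumar2026} recovers a box exactly by thresholding a function of finite Radon-domain total variation, which corresponds to infinite width. Corollary~\ref{cor:four} needs neither convexity, nor a margin, nor infinitely many neurons.

\citet{Dondl2021} proved that ReLU networks with exact zero boundary values are dense in $W_0^{1,r}$ of any open set. In the plane, their networks have two hidden layers. Corollary~\ref{cor:dirichlet} reduces this to one on polygons.

\section{The Cost of a Single Hidden Layer}\label{sec:width}

\subsection{A Superpolynomial Lower Bound}

Let $k\ge3$ be odd. Consider nested rectangles
\[
R_i=[-\alpha_i,\beta_i]\times[-\gamma_i,\eta_i],\qquad 0\le i\le k,
\]
where each of the four sequences is positive and strictly increasing. For every even $i<k$, form a hook from the three rectangles
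\[
[-\alpha_{i+1},\beta_k+1]\times[\eta_i,\eta_{i+1}],\quad
[-\alpha_{i+1},-\alpha_i]\times[-\gamma_{i+1},\eta_{i+1}],\quad
[-\alpha_{i+1},\beta_{i+1}]\times[-\gamma_{i+1},-\gamma_i].
\]
Join the upper arms of the hooks by the bar $[\beta_k,\beta_k+1]\times[\eta_0,\eta_k]$. Let $P_k$ be the union of the interiors of the bar and of the rectangles that form the hooks. It is a simple polygon with $m=4k+4$ edges, and its boundary contains the left, top, and bottom sides of every $R_i$.

\begin{theorem}[Depth separation with two inputs]\label{thm:lower}
Suppose that the numbers $\alpha_i,\beta_i,\gamma_i,\eta_i$ are algebraically independent over $\Q$. Then $P_k$ is the decision region of a shallow network, but every such network has at least
\[
2^{\,k^{1/3}/5}
\]
neurons. With two hidden layers, $3m+8$ neurons suffice.
\end{theorem}
\begin{proof}
Existence follows from Corollary~\ref{cor:four}. An open rectangle is the set where $\min(u,v)=u_+-(u-v)_+$ is positive, with $u(x_1)$ and $v(x_2)$ nonnegative hat functions of three neurons each. This takes eight neurons in two layers. Summing over the $3(k+1)/2+1$ rectangles gives $3m+8$.

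Now let $f$ be a shallow network with $\{f>0\}=P_k$ and with $N$ creases. It vanishes on $\partial P_k$. Let $X_i$ be the set of creases that meet $\inter R_i$, so that $X_i\subseteq X_{i+1}$. The set $X_1$ is nonempty. Otherwise, $f$ would be affine on $R_1$ and zero on three sides of $R_0$, hence zero on $R_1$, although $R_1$ meets $P_k$.

By algebraic independence, no three corners of the rectangles $R_j$ are collinear. Let $\lambda\in X_i$. For all but at most two indices $j\ge i$, the line $\lambda$ contains no corner of $R_j$. It then crosses two different sides of $R_j$ transversally, and one of them is contained in $\partial P_k$. By Lemma~\ref{lem:partner}, a second crease crosses that side transversally at the same point. This crease meets $\inter R_j$, so it belongs to $X_j$. In particular, $N\ge2$, and $L=\log N\geq1$.

Fix $i\ge1$ and $r$ with $i+r\le k$. For each left, top, or bottom side of $R_{i+1},\dots,R_{i+r}$, group the creases of $X_{i+r}$ that cross it transversally according to the crossing point. The groups with at least two members have total size at least $(r-2)|X_i|$. A group of size $n\ge2$ contains $\lfloor n/2\rfloor\ge n/3$ disjoint pairs. We thus obtain one matching for each side, with at least $(r-2)|X_i|/3$ pairs in all.

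Write a nonhorizontal line as $x_1=ax_2+b$. Two such lines meet at height $t$ exactly when they have the same value of $b+ta$. The heights of the horizontal sides are algebraically independent, so Lemma~\ref{lem:matching} bounds the number of pairs on these sides by $3|X_{i+r}|L^2$. The same bound holds for the vertical sides. Therefore,
\[
(r-2)\,|X_i|\le18\,L^2\,|X_{i+r}| .
\]
With $r=2+\lceil36L^2\rceil\le39L^2$, this gives $|X_{i+r}|\ge2|X_i|$ whenever $i+r\le k$. Hence $\lfloor(k-1)/r\rfloor\le L$, and $k\le1+r(L+1)\le125L^3$.
\end{proof}

The bound also holds for an open dense set of parameters, and in particular for some polygons with rational vertices. Indeed, for fixed $k$ and $N$, the parameters for which $N$ neurons suffice form a semialgebraic set defined over $\Q$, by the Tarski--Seidenberg theorem. If this set contains no algebraically independent tuple, then it has empty interior and is thus nowhere dense.

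\subsection{Discussion}

Exponential separations between networks of consecutive depths are known in growing dimension \citep{Eldan2016,Safran2026}. In the plane, \citet{Amrami2021} obtain a separation by counting linear regions, with polygons that have exponentially many edges and networks of growing depth. Such a count yields only $N=\Omega(\sqrt m)$ for one hidden layer. The bound of Theorem~\ref{thm:lower} is superpolynomial in the number of edges itself. It comes from the requirement of exactness, and does not concern classification with a margin. We do not know the optimal order, and the proof of Theorem~\ref{thm:main} gives no upper bound on the width.

The compactness assumption in Theorem~\ref{thm:main} cannot be dropped. The region $\{x_1(x_2^2-1)>0\}$ has only admissible corners, but it is not a decision region on all of $\R^2$. For any network and all large $R$, only horizontal creases meet the segments $\{\pm R\}\times[-2,2]$, so that $t\mapsto f(R,t)-f(-R,t)$ is affine on $[-2,2]$. Yet this function would have to be negative at $0$ and positive at $\pm2$.

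Corollaries~\ref{cor:dirichlet} and~\ref{cor:four} both fail in dimension three. Let $P$ be the interior of $([0,3]^2\times[-1,0])\cup([1,2]^2\times[0,1])$. A network that vanishes on $\partial P$ restricts, in the plane $x_3=0$, to a planar network that vanishes on the frame $[0,3]^2\setminus(1,2)^2$. No crease of this restriction can meet $(0,3)^2$, since it would pass through the interior of the frame. The network therefore vanishes on the square $(1,2)^2\times\{0\}$, which lies in $P$. A characterization for $d\ge3$ remains open. Convex sets, at least, present no obstruction.

\begin{proposition}
For every nonempty open convex polyhedron $P=\{\ell_1>0,\dots,\ell_m>0\}$ in $\R^d$, some shallow network is positive on $P$, zero on $\partial P$, and negative elsewhere.
\end{proposition}
\begin{proof}
Take $y=(\ell_1,\dots,\ell_m,0)$ and $\psi(y)=|y|=\pi^{-1/2}\int_0^\infty(1-\mathrm e^{-t^2|y|^2})\,t^{-2}\,\mathrm dt$. Off $Z$, we have
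\[
(-1)^{m+1}B\psi=\pi^{-1/2}\int_0^\infty\prod_{j=1}^m\big(1-\mathrm e^{-t^2\ell_j^2}\big)\frac{\mathrm dt}{t^2}\ \ge\ \pi^{-1/2}(1-\mathrm e^{-1})^m\,\delta ,
\]
as is seen by integrating over $t\ge1/\delta$ only. Lemma~\ref{lem:boolean} then gives $\Theta\in\Net_0$ with $c\delta\le\Theta\le C\delta$ on $\R^d$, for some $c,C>0$. The network $\Theta-(C+1)\sum_j(-\ell_j)_+$ has the required signs.
\end{proof}

\appendix

\section{Difference Equations on Convex Sets}\label{app:diff}

Let $V$ be a real plane, let $(\ell_j)$ be a finite family of nonzero vectors of $V$, and let $\Psi:V\to\R$ be an arbitrary function. We say that $\Psi$ satisfies $(\mathrm D_J)$ on an open convex set $C$ if
\[
\Big(\prod_{j\in J}\Delta_{t_j\ell_j}\Big)\Psi(w)=0
\]
whenever all points $w+\sum_{j\in S}t_j\ell_j$, $S\subseteq J$, lie in $C$. For $J=\emptyset$, this means that $\Psi=0$ on $C$. Equations of this type are standard in the theory of ridge functions \citep{Pinkus2015}. We need two local statements that assume no regularity.

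\begin{lemma}\label{lem:drop}
Suppose that $\Psi$ satisfies $(\mathrm D_J)$ on $C$ and vanishes on an open set $C_0\subseteq C$. Let $i\in J$ be such that $w+\R\ell_i$ meets $C_0$ for every $w\in C$. Then $\Psi$ satisfies $(\mathrm D_{J\setminus\{i\}})$ on $C$.
\end{lemma}
\begin{proof}
Consider a difference indexed by $J\setminus\{i\}$ whose points lie in $C$, and let $Q\subset C$ be their convex hull. The open sets $C_0+t\ell_i$, $t\in\R$, cover the compact set $Q$. Hence, every subset of $Q$ of sufficiently small diameter has a translate along $\ell_i$ that lies in $C_0$. The identity $\Delta_v=\sum_{l=0}^{n-1}\tau_{lv/n}\Delta_{v/n}$ writes the given difference as a sum of differences with arbitrarily small steps, all of whose points lie in $Q$. By $(\mathrm D_J)$, each of them equals its translate in $C_0$, which is zero.
\end{proof}

\begin{lemma}\label{lem:additive}
Let $U$ be an open convex cone, let $\Psi$ be homogeneous, and let $\Lambda$ be linear. Suppose that $\Psi$ satisfies $(\mathrm D_{J^+})$ and $\Psi-\Lambda$ satisfies $(\mathrm D_{J^-})$ on $U$, where $\ell_i$ and $\ell_j$ are independent for all $i\in J^-$ and $j\in J^+$. Then $\Psi(w+w')=\Psi(w)+\Psi(w')$ for $w,w'\in U$.
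\end{lemma}
\begin{proof}
For each pair $(i,j)\in J^-\times J^+$, a vector $h$ can be written as $a\ell_i+b\ell_j$ with $a,b=O(|h|)$. This gives $\Delta_h=\Delta_{a\ell_i}+\tau_{a\ell_i}\Delta_{b\ell_j}$. Let $n=|J^-||J^+|$, and expand $\Delta_h^n$ by using one pair for each factor. Either a term contains a difference along every $\ell_i$, $i\in J^-$, or some $i$ is missing, in which case the term contains a difference along every $\ell_j$, $j\in J^+$. As $\Delta_h^2\Lambda=0$, it follows that $\Delta_h^{n+2}\Psi=0$ on any given compact subset of $U$, for all sufficiently small $h$.

Fix $w,w'\in U$ and an integer $M>n$. For all large integers $l$, the function $t\mapsto\Psi(w+tw')$ therefore agrees on $l^{-1}\Z\cap[0,M]$ with a polynomial of degree at most $n+1$. This polynomial is determined by the values at $0,1,\dots,n+1$, so it depends neither on $l$ nor on $M$. We thus have polynomials $p$ and $\tilde p$ with $\Psi(w+tw')=p(t)$ and $\Psi(w'+tw)=\tilde p(t)$ for all rational $t\ge0$. Homogeneity gives $p(t)=t\,\tilde p(1/t)$, which forces $p(t)=p(0)+t\,\tilde p(0)$. Take $t=1$.
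\end{proof}

\section{Matchings in Generic Directions}\label{app:match}

The use of algebraically independent directions to force large cancelling configurations is due to \citet{Matousek2008}. They proved that two distinct planar sets with the same projections in $k$ such directions have $2^{\Omega(k/\log k)}$ points. In our setting, only some of the points have a partner in a given direction, so we need a bound on the total number of pairs. Its proof uses the doubling argument of heavy-path decompositions \citep{Sleator1983} and the usual induction for the edge-isoperimetric inequality of the cube \citep{Hart1976}.

\begin{lemma}\label{lem:matching}
Let $t_1,\dots,t_k$ be algebraically independent real numbers, and let $X$ be a set of $N\ge1$ points $p=(a_p,b_p)$ of $\R^2$. For each $j$, let $M_j$ be a set of disjoint pairs $\{p,p'\}\subseteq X$ with $b_p+t_ja_p=b_{p'}+t_ja_{p'}$. Then $\sum_j|M_j|\le3N\log^2N$.
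\end{lemma}
\begin{proof}
Assume that $N\ge2$. Every pair of $M_j$ satisfies
\begin{equation}\label{eq:pair}
b_p-b_{p'}=-t_j(a_p-a_{p'}),\qquad a_p\neq a_{p'}.
\end{equation}
Let $\mathbb F=\Q(t_1,\dots,t_k)$. There is an $\mathbb F$-linear map $\R\to\mathbb F$ that is injective on the finite set of all coordinates. We apply it and clear denominators. This preserves \eqref{eq:pair} and turns all coordinates into polynomials in $t_1,\dots,t_k$. Let $\deg$ denote the leading exponent in $\N^k$ for the lexicographic order, with $\deg0=-\infty$. By \eqref{eq:pair},
\[
\deg(b_p-b_{p'})=\deg(a_p-a_{p'})+e_j,
\]
where $e_j$ is the $j$th unit vector.

For $\nu\in\N^k$, let $E(p,\nu)$ be the set of $p'\in X$ with $\deg(a_{p'}-a_p)\le\nu$, and let $E^\circ(p,\nu)$ be defined by the strict inequality. Call $\nu$ \emph{$a$-light for $p$} if $|E^\circ(p,\nu)|\le|E(p,\nu)|/2$. These sets are nested and contain $p$, so each point has at most $\log N$ such exponents. If $\deg(a_p-a_{p'})=\nu$, then $E^\circ(p,\nu)$ and $E^\circ(p',\nu)$ are disjoint subsets of $E(p,\nu)=E(p',\nu)$. Hence $\nu$ is $a$-light for $p$ or for $p'$. We define $b$-light exponents in the same way.

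Form a graph with one node $(p,a,\nu)$ for each exponent $\nu$ that is $a$-light for $p$, and one node $(p,b,\nu)$ for each exponent $\nu$ that is $b$-light for $p$. We call $\nu$ the label of the node. There are at most $2N\log N$ nodes. For each pair $\{p,p'\}\in M_j$, draw one edge of color $j$ from an $a$-node of $p$ or $p'$ with label $\nu=\deg(a_p-a_{p'})$ to a $b$-node of $p$ or $p'$ with label $\nu+e_j$. The edges of a given color are disjoint, because the pairs of $M_j$ are.

We show by induction that any $n\ge1$ nodes span at most $\frac n2\log n$ edges. If all their labels agree, they span none. Otherwise, a threshold on some coordinate $j$ of the label splits them into nonempty parts of sizes $n_1\le n_2$. Only edges of color $j$ can join the two parts, and there are at most $n_1$ of them. The claim follows from
\[
n_1\log n_1+n_2\log n_2+2n_1\le(n_1+n_2)\log(n_1+n_2).
\]
We conclude that $\sum_j|M_j|\le N\log N\cdot\log(2N\log N)\le3N\log^2N$.
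\end{proof}

\end{document}
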